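\documentclass[pre,onecolumn,showpacs,amsmath,amssymb,showkeys]{revtex4}

\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Adiabatic invariance without ergodicity in mean-field fluids}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The adiabatic invariance of the phase space volume, due to P. Hertz and extended by H. H. Rugh to systems with additional first integrals, was used by A. B. Adib [arXiv:cond-mat/0205237] to justify the adiabatic switching method for computing entropies in the molecular-dynamics ensemble. That argument assumes an ergodic system and a switching time $\tau$ longer than the ergodic time. Here both assumptions are removed for $N$ particles in a periodic box with a mean-field interaction, which may be smooth and stable or a repulsive Coulomb interaction of any strength. The total entropy is proved to change by $O(\tau^{-1/2}+N^{-\alpha})$ in probability, for all $N$ and $\tau$, with $\alpha=1/10$ in the smooth case and any $\alpha<1/30$ in the Coulomb case. The required switching time is thus independent of $N$, although the ergodic time diverges with $N$. The exponent $1/2$ is optimal, and the invariance fails when the uniform state becomes unstable.
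\end{abstract}

\keywords{Adiabatic invariance; Adiabatic switching method; Molecular dynamics ensemble; Landau damping}

\pacs{05.20.Gg, 05.20.Jj, 05.70.-a, 52.25.Gj}

\maketitle

Take a fluid of $N$ classical particles in a periodic box, with Hamiltonian $H_\lambda=K+\lambda V$, and let the coupling $\lambda$ grow from $0$ to $1$ in a time $\tau$. According to Hertz \cite{hertz}, if the motion at fixed $\lambda$ is ergodic, the phase space volume $\Omega$ enclosed by the instantaneous energy surface is conserved as $\tau\to\infty$. Proofs, with convergence in measure, were given by Anosov and Kasuga \cite{anosov,kasuga,lochak}, and Ott argued that for chaotic motion the error is of order $\tau^{-1/2}$ \cite{ott}. Watanabe and Reinhardt \cite{watanabe} turned the invariance into a method of computation: the entropy $S=\ln\Omega$ of the fluid at its final energy is that of the ideal gas at its initial energy. In a periodic box the total momentum $P$ and, when $P=0$, the center of mass are further first integrals. Rugh \cite{rugh} extended the invariance, again under an ergodic hypothesis, to integrals that do not depend on $\lambda$, and Adib \cite{adib} observed that this extension covers the switching method.

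The hypothesis is the weak point of this explanation. As Rugh remarks, it can hardly ever be checked. It also asks that $\tau$ exceed the time needed to explore a many-dimensional energy surface. Adib notes, following Ref.~\cite{watanabe}, that in practice the method appears to need neither ergodicity nor such long times. I prove here that this is so for fluids with mean-field interactions.

The particles have unit mass and move on the $d$-dimensional torus of side $2\pi$. Integrals over positions are normalized, and $\langle\cdot\rangle$ is the average over independent uniform positions. Let
\begin{equation}
K=\frac12\sum_{j}|p_j|^2,\qquad V=\frac1N\sum_{j<l}v(q_j-q_l),\qquad v(x)=\sum_{k\in\mathbb Z^d\setminus\{0\}}v_ke^{ik\cdot x},
\end{equation}
with $v_k=v_{-k}$ real. When the $v_k$ are summable, $V=\frac12\sum_kv_k(|\rho_k|^2-1)$, where $\rho_k=N^{-1/2}\sum_je^{-ik\cdot q_j}$. The entropy of Hertz and Rugh is
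\begin{equation}
S(E,\lambda)=\ln\Omega(E,\lambda),\qquad \Omega(E,\lambda)=\int dq\,dp\;\delta(P)\,\Theta(E-H_\lambda).
\end{equation}
By translation invariance, fixing the center of mass as well would only multiply $\Omega$ by a constant, and would not change the distribution of the energy at any time.

The unit of energy is the initial temperature. Accordingly put $E_0=d(N-1)/2$ and $\Omega_0=\Omega(E_0,0)$, and let $\E$ be the average over initial states distributed uniformly in $\{P=0,\ K\le E_0\}$. The upper bounds below carry over to any ensemble with a bounded density relative to this one. In particular they hold for the microcanonical shell $E_0-1\le K\le E_0$, whose probability is at least $1-1/e$. The state $z(t)$ evolves by Hamilton's equations with $\lambda=t/\tau$. Write $H(t)$ for its energy and $S(t)=S(H(t),t/\tau)$.

Two classes of interactions are admitted.

(i) {\em Smooth stable potentials}, in any dimension: $\sum_k|k|^2|v_k|<\infty$, all $v_k>-1$, and
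\begin{equation}\label{stab}
\sup_N\langle e^{-\gamma V}\rangle<\infty\quad\text{for some }\gamma>1.
\end{equation}
The last two conditions are static ones, and express that the gas stays in its uniform phase. By Lemma 1 below, they hold whenever $\sum_k\max(-v_k,0)<2$, however large the positive $v_k$ are.

(ii) {\em The one-component plasma}: $d=2$ or $3$ and $v_k=g/|k|^2$, with any $g>0$ and no cutoff. Here $V$ is bounded below at fixed $N$, so $\dot H=V/\tau\le(H+{\rm const})/t$. Hence particles that start at distinct points never collide.

Finally, introduce the Debye--H\"uckel free energy and the dissipated work,
\begin{equation}
\Phi(\lambda)=\frac12\sum_k\big[\ln(1+\lambda v_k)-\lambda v_k\big]\le0,\qquad W(t)=H(t)-H(0)-\Phi(t/\tau).
\end{equation}

\medskip\noindent{\bf Theorem 1.} {\em Let $\alpha=1/10$ in case (i), and let $0<\alpha<1/30$ in case (ii). There is a constant $C$, depending only on $d$, $v$ and $\alpha$, such that for all $N\ge2$, $\tau>0$ and $0\le t\le\tau$,}
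\begin{equation}\label{main}
\E\min\{1,|S(t)-S(0)|\}+\E\min\{1,|W(t)|\}\le C\big(\tau^{-1/2}+N^{-\alpha}\big).
\end{equation}
\medskip

The bound concerns the total entropy, not the entropy per particle. This matters because the excess entropy to be measured, which turns out to be $-\Phi(1)$, is of order one, and so is the error of a sudden switching. No relation between $N$ and $\tau$ is imposed.

To my knowledge no such statement was available. The theorems of Anosov and Kasuga assume ergodicity, keep $N$ fixed and give no rate. The isothermal theorem of Abou-Salem and Fr\"ohlich \cite{asf} is close in spirit, but concerns an infinite quantum reservoir and assumes return to equilibrium. The closest results for the present model have a constant coupling and a restricted time range. Fluctuations follow the linearized Vlasov equation on bounded time intervals, as shown by Braun and Hepp \cite{bh} for smooth forces and by Duerinckx and Jabin \cite{dj}, near equilibrium, for Coulomb forces. For weak smooth forces, Duerinckx and Saint-Raymond \cite{dsr} reach times equal to a small power of $N$.

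The proof does not follow the trajectory. It constructs a function $A$ whose time derivative is nearly $V-\Phi'$, and controls the remainder by Liouville's theorem. Approximate solutions of this kind are a standard tool of adiabatic theory \cite{kasuga,lochak,ae}, and the combination of equilibrium bounds with the Vlasov resolvent appears in Ref.~\cite{dsr}. What is new is an explicit $A$ for the interacting $N$-body system, with errors that are small in $N$ and do not accumulate in time. Throughout, $C$ is independent of $N,\tau,\lambda,k$ and of the parameter $\eta$ introduced later. I assume $N$ large and $\tau\ge1$, since otherwise (\ref{main}) holds by enlarging $C$.

Three static estimates come first. For the Coulomb gas, bounds like the first one are known \cite{dj,wz,dgr}; a short proof is included for completeness.

\medskip\noindent{\bf Lemma 1.} {\em If the $v_k$ are summable and $\sum_k\max(-v_k,0)<2$, then all $v_k>-1$ and (\ref{stab}) holds. In case (ii), (\ref{stab}) holds for every $\gamma>1$.}

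\smallskip\noindent{\em Proof.} The $2m$th moment of $|\sum_{j\le l}e^{-ik\cdot q_j}|$ is at most $m!\,l^m$. Therefore
\begin{equation}\label{subg}
\Big\langle\exp\Big(\frac xN\Big|\sum_{j\le l}e^{-ik\cdot q_j}\Big|^2\Big)\Big\rangle\le\frac1{1-x},\qquad 0\le x<1,\quad l\le N.
\end{equation}
With $v_k^-=\max(-v_k,0)$ one has $-V\le C+\frac12\sum_kv_k^-|\rho_k|^2$. Jensen's inequality and (\ref{subg}) give (\ref{stab}) whenever $\gamma\sum_kv_k^-<2$. Also $2v_k^-=v_k^-+v_{-k}^-<2$.

In case (ii) put $\tilde v_k=g\int_0^\delta e^{-t|k|^2}dt$ for $k\ne0$. The potential $v-\tilde v$ has nonnegative summable coefficients, so it contributes at least $-C$ to $V$. Positivity of the heat kernel gives $\tilde v\ge-g\delta$, and $\|\tilde v\|_2\to0$ as $\delta\to0$. Choose $\delta$ with $2\gamma g\delta\le1$ and $4\gamma^2\|\tilde v\|_2^2<1$. The variable $x_l=N^{-1}\sum_{j<l}\tilde v(q_j-q_l)$, as a function of $q_l$, has mean zero and variance
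\[
y_l=N^{-2}\sum_k\tilde v_k^2\Big|\sum_{j<l}e^{-ik\cdot q_j}\Big|^2 .
\]
Since $e^{-x}\le1-x+x^2$ for $x\ge-1$, integrating over $q_N,q_{N-1},\dots$ in turn gives $\langle\exp(-2\gamma\sum x_l-4\gamma^2\sum y_l)\rangle\le1$. By the Schwarz and Jensen inequalities and (\ref{subg}),
\[
\langle e^{-\gamma\sum x_l}\rangle\le\langle e^{4\gamma^2\sum y_l}\rangle^{1/2}\le(1-4\gamma^2\|\tilde v\|_2^2)^{-1/2}.\qquad\Box
\]

Now fix some exponents. In case (i) choose $r<\infty$ so large that $\theta=\gamma(1-1/r)>1$, and set $a=s=2r$. In case (ii) set $r=10/9$, $\gamma=11$ (so that again $\theta>1$) and $a=2$, and let $4/3<s<3/2$. Define $a_*$, $s_*$ and $\nu$ by
\[
\frac1a+\frac1{a_*}=\frac1s+\frac1{s_*}=\frac1r,\qquad \nu=\frac32-\frac2{\min(s,2)} .
\]
In both cases $2\le a_*,s_*<\infty$, $v\in L^{a_*}$ and $\nabla v\in L^s$. In case (i), $\nu=1/2=5\alpha$. In case (ii), take $s$ so close to $3/2$ that $\nu>5\alpha$.

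For a function $G(q,p;\lambda)$, let $\|G\|_n$ be its $L^n$ norm in the positions at fixed momenta. Define
\begin{gather*}
d\mu=\Omega_0^{-1}\,\delta(P)\min\{1,e^{-\theta(K-E_0)}\}\,dp,\qquad \|G\|_{n,\mu}^2=\int\|G\|_n^2\,d\mu,\\
[G]=\sup_{0\le\lambda\le1}\ \Omega_0^{-1}\int dq\,dp\;\delta(P)\,\Theta(E_0+3-H_\lambda)\,|G| .
\end{gather*}
The second estimate is an equivalence of ensembles of the type studied by Diaconis and Freedman \cite{df}.

\medskip\noindent{\bf Lemma 2.} {\em One has $[G]\le C\sup_\lambda\int\|G\|_r\,d\mu$. The marginal of $\mu$ on any $\ell\le2N/3$ of the momenta is at most $C$ times the Maxwellian of unit temperature.}

\smallskip\noindent{\em Proof.} By (\ref{stab}) and Jensen's inequality, $\langle e^{-\gamma\lambda V}\rangle\le C$. At fixed momenta, the positions with $H_\lambda\le E_0+3$ therefore have measure at most $C\min\{1,e^{-\gamma(K-E_0)}\}$. H\"older's inequality gives the first claim.

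For the second, write $\min\{1,e^{-\theta(K-E_0)}\}=\int_0^\infty\theta e^{-\theta m}\,\Theta(E_0+m-K)\,dm$. Fix $\ell$ momenta, with kinetic energy $K_1$, and put $N'=N-\ell$ and $b=d(N'-1)/2$. Under the constraint $\delta(P)\Theta(E_0+m-K)$ the other momenta fill a volume at most
\[
N'^{-d/2}\,\frac{(2\pi)^b(E_0+m-K_1)_+^b}{\Gamma(b+1)}\le N'^{-d/2}\,\frac{(2\pi)^b}{\sqrt{2\pi b}}\,e^{E_0+m-K_1}.
\]
Here I used $x^b\le b^be^{x-b}$ and Stirling's formula. The latter also gives $\Omega_0\ge C^{-1}N^{-d/2}(2\pi)^{E_0}e^{E_0}E_0^{-1/2}$. Since $N'\ge N/3$, the ratio is at most $Ce^m(2\pi)^{-d\ell/2}e^{-K_1}$. The integral over $m$ converges because $\theta>1$. $\Box$

\medskip
In particular $\mu$ has bounded mass. For a given $k$ put $\hat k=k/|k|$ and $u_j=\hat k\cdot p_j$. Let $M(u)=(2\pi)^{-1/2}e^{-u^2/2}$, and let $c_M=\int cM\,du$ for a function $c(u)$. Dividing the particles into two halves and applying Lemma 2 to each yields
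\begin{equation}\label{lln}
\int\Big|\frac1N\sum_jc(u_j)-c_M\Big|^2d\mu\le\frac CN\int|c|^2M\,du .
\end{equation}

The third estimate follows from Burkholder's inequality \cite{burk}. For martingale differences $x_j$ and $1<n<\infty$ it gives $\|\sum x_j\|_n\le C_n(\sum\|x_j\|_n^\sigma)^{1/\sigma}$, with $\sigma=\min(n,2)$. Suppose that the kernels $h_{jl}(x,y)$ have mean zero in each variable separately. Apply the inequality to $\sum_{j<l}h_{jl}(q_j,q_l)$, first in $l$ and then in $j$ at fixed $q_l$, and treat $j>l$ in the same way. The result is
\begin{equation}\label{ustat}
\Big\|\sum_{j\ne l}h_{jl}(q_j,q_l)\Big\|_n\le C_n\Big(\sum_{j\ne l}\|h_{jl}\|_n^\sigma\Big)^{1/\sigma}.
\end{equation}
For example, $\|\rho_k\|_n\le C_n$ and $\|V\|_{a_*}\le C$.

The dynamics enters through the force $\lambda F_j$ on particle $j$, where $F_j=-N^{-1}\sum_{l\ne j}\nabla v(q_j-q_l)$. The next lemma separates the linear response from the rest.

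\medskip\noindent{\bf Lemma 3.} {\em For any function $c$ with $\int|c|^2M\,du<\infty$,}
\begin{equation}\label{force}
N^{-1/2}\sum_jc(u_j)e^{-ik\cdot q_j}\,\hat k\cdot F_j=-i|k|v_k\,c_M\,\rho_k+{\cal E}_k[c],\qquad
\|{\cal E}_k[c]\|_{s,\mu}\le CN^{-\nu}\Big(\int|c|^2M\,du\Big)^{1/2}.
\end{equation}

\noindent{\em Proof.} The kernel $h(x,y)=e^{-ik\cdot x}\,\hat k\cdot\nabla v(x-y)-i|k|v_ke^{-ik\cdot y}$ has mean zero in each variable, and $\|h\|_s\le C$. With $c_j=c(u_j)$,
\[
{\cal E}_k[c]=-N^{-3/2}\sum_{j\ne l}c_jh(q_j,q_l)-i|k|v_k\Big[\Big(\frac1N\sum_jc_j-c_M\Big)\rho_k-N^{-3/2}\sum_jc_je^{-ik\cdot q_j}\Big].
\]
By (\ref{ustat}), the $L^s$ norm of the first term is at most $CN^{-\nu}(N^{-1}\sum|c_j|^2)^{1/2}$. That of the last term is at most $CN^{-1}(N^{-1}\sum|c_j|^2)^{1/2}$. Lemma 2 handles these two, and (\ref{lln}) handles the middle term, since $|k||v_k|\le C$ and $\nu\le1/2$. $\Box$

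\medskip
Next recall the dielectric function of a Maxwellian gas \cite{landau,penrose}. For $\zeta=\omega+i\eta$ with $\eta>0$,
\begin{equation}
\epsilon_k(\zeta)=1+\lambda v_k\chi(\zeta),\qquad
\chi(\zeta)=-\int\frac{M(u)\,du}{(u-\zeta)^2}=\int\frac{uM(u)\,du}{u-\zeta}=\int_0^\infty t\,e^{i\zeta t-t^2/2}\,dt .
\end{equation}
The last form extends $\chi$ to $\eta\ge0$. It shows that $\chi'$ is bounded there, that $|\chi|\le C/(1+|\zeta|)$, and that ${\rm Im}\,\chi(\omega)=\pi\omega M(\omega)$. By the middle form, ${\rm Im}\,\chi$ has the sign of $\omega$ also for $\eta>0$. Thus $\chi$ is real only on the imaginary axis, where $0<\chi\le1=\chi(0)$. Since $\lambda v_k$ ranges over a compact subset of $(-1,\infty)$, it follows that $|\epsilon_k|\ge1/C$ for $\eta\ge0$. Consequently $|\epsilon_k|^{-2}-1$, its derivative in $\lambda$, and its Lipschitz constant in $\zeta$ are all bounded by $C|v_k|$. The Kramers--Kronig relation for $1/\epsilon_k-1$ at $\zeta=0$ gives the sum rule
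\begin{equation}\label{sumrule}
\int\frac{M(\omega)}{|\epsilon_k(\omega)|^2}\,d\omega=\frac1{1+\lambda v_k}.
\end{equation}

The function $A$ can now be written down. Fix $\eta$ with $N^{-2\alpha}\le\eta\le1$, and set
\begin{equation}
Q_k(\zeta)=\frac{1}{\epsilon_k(\zeta)\sqrt N}\sum_j\frac{e^{-ik\cdot q_j}}{u_j-\zeta},\qquad
U_k=\frac\eta\pi\int|Q_k(\omega+i\eta)|^2\,d\omega .
\end{equation}
In the linearized theory, $U_k$ would be a time average of $|\rho_k|^2$ over a time of order $1/(|k|\eta)$. Explicitly,
\[
U_k=\frac1N\sum_{j,l}e^{-ik\cdot(q_j-q_l)}w_k(u_j,u_l),\qquad
w_k(u,u')=\frac\eta\pi\int\frac{|\epsilon_k(\zeta)|^{-2}\,d\omega}{(u-\zeta)(u'-\bar\zeta)} .
\]
With $m_k=\int w_k(u,u)M(u)\,du$, define
\begin{equation}\label{A}
A=-\sum_{0<|k|\le N}\frac{v_k}{4\eta|k|}\,(U_k-m_k),\qquad D=V-\Phi'(\lambda)-\{A,H_\lambda\}.
\end{equation}
Here $\{A,H_\lambda\}$ is the time derivative of $A$ at frozen $\lambda$. For fixed $N$ and $\eta$, the function $A$ is smooth and bounded, with bounded derivatives.

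\medskip\noindent{\bf Lemma 4.} {\em Uniformly in $0\le\lambda\le1$,}
\begin{equation}\label{key}
\|A\|_{a,\mu}+\|\partial_\lambda A\|_{a,\mu}\le C\eta^{-1/2},\qquad \int\|D\|_r\,d\mu\le C\eta^{1/2}.
\end{equation}

\noindent{\em Proof.} I first show that any coefficients with $|b_k|\le|v_k|$ satisfy
\begin{equation}\label{Ubound}
\Big\|\sum_{|k|\le N}b_k(U_k-m_k)\Big\|_{a,\mu}+\Big\|\sum_{|k|\le N}b_k\,\partial_\lambda(U_k-m_k)\Big\|_{a,\mu}\le C\eta^{1/2}.
\end{equation}
Let $\psi$ be the convolution of $(1+x^2)^{-1/2}$ with itself. By Young's inequality, $\psi\in L^2$. Since $|w_k(u,u')|\le C\psi((u-u')/\eta)$, Lemma 2 gives $\int|w_k(u_j,u_l)|^2d\mu\le C\eta$ for $j\ne l$. Apply (\ref{ustat}) to the terms $j\ne l$, with
\[
h_{jl}(x,y)=\sum_{|k|\le N}b_k\,w_k(\hat k\cdot p_j,\hat k\cdot p_l)\,e^{-ik\cdot(x-y)} .
\]
In case (i) the triangle inequality gives $\int\|h_{jl}\|_a^2\,d\mu\le C\eta(\sum|v_k|)^2$. In case (ii), where $a=2$, Parseval's identity gives the bound $C\eta\sum v_k^2$. So these terms contribute at most $C\eta^{1/2}$. For the terms $j=l$, note that $|w_k(u,u)-1|\le C|v_k|$. After subtraction of $m_k$ they contribute at most $CN^{-1/2}\sum v_k^2\le C\eta^{1/2}$, by (\ref{lln}). The same estimates apply to $\partial_\lambda w_k$. This proves (\ref{Ubound}), and with it the first half of (\ref{key}).

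Next compute the time derivative at frozen $\lambda$. Use $\dot u_j=\lambda\hat k\cdot F_j$ and Lemma 3 with $c_\zeta(u)=(u-\zeta)^{-2}$, whose Maxwellian mean is $-\chi(\zeta)$. One finds the exact identity
\begin{equation}\label{Qdot}
\{Q_k,H_\lambda\}=-i|k|\,(\zeta Q_k+\rho_k)-\lambda\,{\cal E}_k[c_\zeta]/\epsilon_k .
\end{equation}
The function $Q_k$ is analytic in the upper half plane and equals $-\rho_k/\zeta+O(|\zeta|^{-2})$ at infinity. Hence $\int Q_k\,d\omega=i\pi\rho_k$, with symmetric limits of integration. Multiply (\ref{Qdot}) by $2\eta\overline{Q_k}/\pi$, take the real part and integrate over $\omega$. This gives
\[
\{U_k,H_\lambda\}=2\eta|k|\,(U_k-|\rho_k|^2)-\frac{2\eta\lambda}\pi J_k,\qquad
J_k={\rm Re}\int\overline{Q_k}\;\frac{{\cal E}_k[c_\zeta]}{\epsilon_k}\,d\omega .
\]
Let $V_>$ and $\Phi_>$ be the parts of $V$ and $\Phi$ that come from $|k|>N$. Then
\begin{equation}\label{D}
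D=(V_>-\Phi_>')+\sum_{|k|\le N}\Big[\frac{v_k}2(U_k-m_k)+\frac{v_k}2\Big(m_k-\frac1{1+\lambda v_k}\Big)-\frac{\lambda v_k}{2\pi|k|}J_k\Big].
\end{equation}

The first term has $\|\cdot\|_a$ norm at most $CN^{-1/2}$. This follows from (\ref{ustat}), because $\sum_{|k|>N}|v_k|\le CN^{-2}$ in case (i) and $\sum_{|k|>N}v_k^2\le C/N$ in both cases. The second term is covered by (\ref{Ubound}).

For the third, observe that $w_k(u,u)$ is the average of $|\epsilon_k(u+x+i\eta)|^{-2}$ with the weight $\eta/[\pi(x^2+\eta^2)]$. Therefore
\[
\big|w_k(u,u)-|\epsilon_k(u)|^{-2}\big|\le C|v_k|\int\frac{\eta\min\{1,|x|+\eta\}}{x^2+\eta^2}\,dx\le C|v_k|\eta^{1/2}.
\]
By (\ref{sumrule}) the third term is at most $C\eta^{1/2}\sum v_k^2$.

For the last term, Burkholder's inequality and Lemma 2 give $\|Q_k\|_{s_*,\mu}^2\le C\int|u-\zeta|^{-2}M\,du$. Combine this with Lemma 3, H\"older's inequality, and the Schwarz inequality in $\omega$:
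\[
\int\|J_k\|_r\,d\mu\le CN^{-\nu}\Big(\iint\frac{M\,du\,d\omega}{|u-\zeta|^2}\Big)^{1/2}\Big(\iint\frac{M\,du\,d\omega}{|u-\zeta|^4}\Big)^{1/2}\le CN^{-\nu}\eta^{-2}.
\]
The sum $\sum_{|k|\le N}|v_k|/|k|$ is bounded in case (i) and is $O(\ln N)$ in case (ii). In either case the last term of (\ref{D}) contributes at most $CN^{-5\alpha}\eta^{-2}\le C\eta^{1/2}$. $\Box$

\medskip\noindent{\em Proof of Theorem 1.} Take $\eta=\max\{1/\tau,N^{-2\alpha}\}$, and let $A(t)=A(z(t);t/\tau)$. Put
\[
Y(t)=W(t)-\sin\frac{A(t)}\tau+\sin\frac{A(0)}\tau .
\]
The sine keeps the correction bounded, so that control of $Y$ gives control of the energy. From $\dot W=(V-\Phi')/\tau$ one obtains
\[
\tau\dot Y=\Big(1-\cos\frac A\tau\Big)(V-\Phi')+\Big(D-\frac{\partial_\lambda A}\tau\Big)\cos\frac A\tau .
\]
Hence
\[
\tau|\dot Y|\le B\equiv|D|+\frac{|\partial_\lambda A|+|A||V-\Phi'|}\tau .
\]
Lemmas 2 and 4, together with $\|V\|_{a_*}\le C$, show that
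\[
[B]+[A]/\tau\le C(\eta^{1/2}+\tau^{-1}\eta^{-1/2})\le C\eta^{1/2}.
\]

Let $t_*$ be the first time at which $|Y|=1$, with $t_*=\infty$ if there is none. For $t\le t_*$ one has $|W(t)|\le3$. Since $\Phi\le0$, this implies $H(t)\le E_0+3$. By Liouville's theorem on $\{P=0\}$, the density of $z(t)$ never exceeds $\Omega_0^{-1}$. Consequently every function $G$ satisfies
\begin{equation}\label{liouville}
\E\big(|G(z(t);t/\tau)|\,{\bf 1}_{t\le t_*}\big)\le[G],
\end{equation}
however large $t$ is. Integrating the bound on $\dot Y$ gives $\E|Y(\min\{t,t_*\})|\le[B]$. If $t_*\le t$ this variable equals one, and otherwise $|W(t)|\le|Y(t)|+(|A(t)|+|A(0)|)/\tau$. Thus
\begin{equation}\label{Wbound}
{\rm Prob}(t_*\le\tau)\le C\eta^{1/2},\qquad \E\min\{1,|W(t)|\}\le[B]+2[A]/\tau\le C\eta^{1/2}.
\end{equation}
This is the assertion about $W$.

It remains to pass from work to entropy. Let $Z(\lambda)=\langle e^{-\lambda V}\rangle$, which is at least one by Jensen's inequality. The canonical average of $\{A,H_\lambda\}$ vanishes by integration by parts. So the canonical average of $D$ is $-(\ln Z)'-\Phi'$. Lemmas 3 and 4 used only the Maxwellian bound on the marginals of $\mu$, and therefore also hold with the full Maxwellian in place of $\mu$. Take $\eta=N^{-2\alpha}$ there, and use H\"older's inequality and (\ref{stab}). Then $|(\ln Z)'+\Phi'|\le CN^{-\alpha}$, whence $\ln Z=-\Phi+O(N^{-\alpha})$.

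Integration over the momenta gives
\begin{equation}\label{omega}
\frac{\Omega(E_0+y,\lambda)}{\Omega_0}=\Big\langle\Big(1+\frac{y-\lambda V}{E_0}\Big)_+^{E_0}\Big\rangle .
\end{equation}
For real $x$ and $E_0\ge1$ one has $0\le e^x-(1+x/E_0)_+^{E_0}\le x^2e^x/E_0$. Moreover $\langle V^2e^{-\lambda V}\rangle\le C$, by (\ref{stab}) and $\|V\|_2\le C$. So (\ref{omega}) equals $e^yZ(\lambda)\{1+O((1+y^2)/N)\}$, and
\begin{equation}\label{entropy}
S(E_0+y,\lambda)=\ln\Omega_0+y-\Phi(\lambda)+O(N^{-\alpha}),\qquad|y|\le2N^{1/4}.
\end{equation}
The event $H(0)<E_0-N^{1/4}$ has probability at most $\exp(-N^{1/4})$. Outside it, and when $t_*>\tau$, Eq.~(\ref{entropy}) gives $S(t)-S(0)=W(t)+O(N^{-\alpha})$. Together with (\ref{Wbound}), this proves (\ref{main}). $\Box$

\medskip
Neither the power of $\tau$ nor the requirement of stability can be improved away.

\medskip\noindent{\bf Theorem 2.} {\em (a) Let $v\ne0$ be a trigonometric polynomial in class (i). There is $c>0$ such that, for all large $\tau$,
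\[
\liminf_{N\to\infty}\ \E\min\{1,|S(\tau)-S(0)|\}\ge c\,\tau^{-1/2}.
\]
(b) Let $\sum_k|k|^2|v_k|<\infty$, and let $v_k<-1$ for some $k$. There is $c>0$ such that, for each fixed $\tau$, the probability of $S(\tau)-S(0)>cN$ tends to one as $N\to\infty$.}

\smallskip\noindent{\em Proof.} (a) Fix $\tau$. Differentiate $N^{-1/2}\sum_j\exp\{-ik\cdot[q_j(t')+(t-t')p_j(t')]\}$ with respect to $t'$, apply Lemma 3 with $c(u)=e^{-i|k|(t-t')u}$, and integrate from $0$ to $t$. The result is the Volterra equation
\[
(T_k\rho_k)(t)\equiv\rho_k(t)+v_k\int_0^t|k|^2(t-t')\,e^{-|k|^2(t-t')^2/2}\,\frac{t'}\tau\,\rho_k(t')\,dt'=\rho_k^0(t)+e_k(t).
\]
Here $\rho_k^0$ is the density mode under free flight from the same initial state, and $e_k$ is the integral of the remainders ${\cal E}_k$. Since $s\ge2$, Minkowski's inequality, Lemmas 2 and 3, and (\ref{liouville}) show that the $L^2(0,\tau)$ norm of $e_k$, restricted to the event $t_*>\tau$, has mean $O(N^{-1/2})$. The operator $T_k$ is invertible on $L^2(0,\tau)$, and $\|T_k\|\le1+|v_k|$.

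Given the initial momenta, $\rho_k^0$ is a normalized sum of independent bounded centered terms. By (\ref{lln}) and the central limit theorem in $L^2(0,\tau)$, the $\rho_k^0$ converge jointly in law to circular complex Gaussian processes $\xi_k$. These are independent except for $\xi_{-k}=\overline{\xi_k}$, and their covariance operators $\Xi_k$ have kernels $e^{-|k|^2(t-t')^2/2}$. Thus, on the event $t_*>\tau$ and up to an error vanishing in probability, $S(\tau)-S(0)$ equals a variable that converges in law to
\[
W_\infty=\frac1{2\tau}\sum_kv_k\|T_k^{-1}\xi_k\|^2+{\rm const}.
\]
In terms of Hilbert--Schmidt norms,
\[
{\rm Var}\,\|T_k^{-1}\xi_k\|^2=\|T_k^{-1}\Xi_k(T_k^{-1})^*\|_{\rm HS}^2\ge(1+|v_k|)^{-4}\|\Xi_k\|_{\rm HS}^2 .
\]
For each of the finitely many $k$ involved, the right side is at least a positive constant times $\tau$. Hence $\E W_\infty^2\ge c_1/\tau$ with $c_1>0$. A Gaussian polynomial of degree two satisfies $\E W_\infty^4\le81(\E W_\infty^2)^2$ \cite{janson}. By the Paley--Zygmund inequality, $|W_\infty|>\frac12(c_1/\tau)^{1/2}$ with probability at least $1/144$. The event $t_*\le\tau$ has limiting probability at most $C\tau^{-1/2}$, by (\ref{Wbound}), and (a) follows.

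(b) On a fixed time interval the empirical distribution of the particles converges to the solution of the Vlasov equation \cite{bh,dobrushin}. The Gronwall argument for this is unaffected by a bounded time-dependent coupling. The solution here is the stationary uniform Maxwellian, so $H(\tau)=H(0)+\tau^{-1}\int_0^\tau V\,dt=E_0+o(N)$ in probability. Now consider positions whose empirical density is close to $1+\delta\cos(k\cdot x)$. They have $V/N$ close to $v_k\delta^2/4$. By Sanov's theorem their measure is at least $\exp\{-N[\delta^2/4+O(\delta^4)+o(1)]\}$. Keeping only these positions in (\ref{omega}) gives
\[
S(\tau)-S(0)\ge N\big[(|v_k|-1)\delta^2/4+O(\delta^4)-o(1)\big].
\]
Choose $\delta$ small. $\Box$

\medskip
For $v=-J\cos x_1$ with $J>0$ the two theorems locate the threshold exactly. The entropy is invariant for $J<2$, and for $J>2$ no switching time independent of $N$ suffices.

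Let me finally return to the switching method. By (\ref{entropy}) the excess entropy of the fluid at energy $E_0$ is $-\Phi(1)+O(N^{-\alpha})$. By Theorem 1, the energy lost along a single trajectory, $H(0)-H(\tau)$, yields this number with an error $O(\tau^{-1/2}+N^{-\alpha})$ in probability, to all orders in the coupling. For the plasma, this derives the outcome of the Debye--H\"uckel charging process from Newton's equations.

Ergodicity plays no part in this success. If $d\ge2$ and $v$ depends only on $x_1$, all transverse momenta are conserved, so the system is nonergodic for every $N$ and $\lambda$, and Theorem 1 still applies. More generally, let $\varphi$ be smooth and bounded, with bounded gradient. Then
\[
\frac d{dt}\,N^{-1/2}\sum_j\varphi(p_j)=-\lambda N^{-3/2}\sum_{j\ne l}\nabla\varphi(p_j)\cdot\nabla v(q_j-q_l),
\]
and the right side has $[\,\cdot\,]\le CN^{-\nu}$, by (\ref{ustat}) and Lemma 2. By (\ref{liouville}) and (\ref{Wbound}), during a switching with $1\ll\tau\ll N^\nu$ each such fluctuation of the velocity distribution keeps its initial value, up to an error vanishing in probability. The system has no time to sample its energy surface, yet the entropy comes out right. Only the density modes need to average, and Landau damping, expressed by the bound $|\epsilon_k|\ge1/C$, makes them do so in a time independent of $N$.

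The result has limits. The exponents $\alpha$ are those the proof gives, and I do not claim that they are optimal. The constant $C$ depends on $v$, and hence on the size of the box in units of the interaction range or the Debye length. A bound on the error per unit volume that is uniform in the box size, and a corresponding theorem for dense liquids with short-range repulsive cores, are not obtained here.

\end{document}
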